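\documentclass[a4paper, reqno, twoside, 10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\DR}{DR}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tS}{\widetilde{S}}

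\begin{document}

\title[Homology disk smoothings of threefold singularities]{Vanishing cycles and homology disk smoothings of Gorenstein threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smoothings of normal isolated singularities whose total space has Cartier canonical class and whose Milnor fiber has no rational homology in the middle degree. In every dimension \(n\ge3\), the singularity is canonical, and the dimension of the smoothing component is the Du Bois invariant \(b^{n-1,1}\). In dimension three, a singular point has no such smoothing if it has a log canonical hyperplane section, or more generally if the log canonical threshold of its maximal ideal exceeds \(5/6\). Nothing is assumed about the embedding dimension, the obstructions, or a grading. This proves the smoothness conjecture of Fern\'andez de Bobadilla and Koll\'ar for families of threefolds with these singularities. The proof compares two estimates for the codimension of the discriminant, one from Floer cohomology and one from Hodge theory, and excludes the remaining cases by periods of anticanonical pairs.
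\end{abstract}

\maketitle

\section{Introduction}

Let \((X,0)\) be a normal isolated complex singularity of dimension \(n\), and let \(t\colon(\cX,0)\to(\DD,0)\) be a smoothing with Milnor fiber \(F\). It is a \emph{rational homology disk} (QHD) smoothing if \(F\) is \(\QQ\)-acyclic, and a \emph{homology disk smoothing} if \(F\) is \(\ZZ\)-acyclic. For surfaces, QHD smoothings go back to Wahl~\cite{Wahl}. The weighted homogeneous ones were classified in \cite{SSW,BS,Fowler}, and again by Park--Shin~\cite{PSwh} through canonical covers. By Beke--Park--Shin--Stipsicz~\cite{BPSS} and Park--Shin~\cite{PS}, there are no others.

The surface theory starts from the fact that every smoothing of a singular Gorenstein point has a vanishing cycle. Indeed, \(b_2(F)=0\) forces rationality, and a rational Gorenstein surface singularity is a hypersurface. It follows that a singular normal surface has no homology disk smoothing \cite[Proposition~15]{FK}. Fern\'andez de Bobadilla and Koll\'ar~\cite[Conjecture~11]{FK} proposed that a projective \(\ZZ\)-homology fiber bundle with smooth general fiber is smooth after normalization. Counterexamples were found by Corr\^ea--Koll\'ar~\cite{CK} and Corr\^ea--Koll\'ar--Schreieder--Wang~\cite{CKSW}, but their singular fibers have nonisolated singularities. For isolated singularities, the problem is whether a singular point can have a homology disk smoothing. The surface argument stops in dimension three, where rational Gorenstein singularities have unbounded embedding dimension and obstructed deformations. Vanishing three-cycles are known to exist for particular classes, such as complete intersections and cones over del Pezzo surfaces; for explicit cycles on these cones, see Wuebben~\cite{W1,W2}.

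Throughout the paper we consider the following condition on a smoothing:
\begin{equation}\label{star}
K_{\cX}\text{ is Cartier and }b_n(F)=0.\tag{\(*\)}
\end{equation}
It holds for every QHD smoothing of a Gorenstein singularity and, by Lemma~\ref{lem:link}, for every homology disk smoothing. We write \(\lct(\fm)\) for the log canonical threshold of the maximal ideal of a canonical singularity.

\begin{maintheorem}[Vanishing three-cycles]\label{main:threefold}
Let \((X,0)\) be a normal isolated threefold singularity which is not smooth. Suppose that \(X\) is not canonical, or that it is canonical with \(\lct(\fm)>5/6\). Then every smoothing of \(X\) with \(K_{\cX}\) Cartier satisfies \(b_3(F)>0\).
\end{maintheorem}

\begin{proof}
Suppose that a smoothing satisfies \eqref{star}. Proposition~\ref{prop:canonical} shows that \(X\) is Gorenstein and canonical. By Proposition~\ref{prop:reduction}, we may assume that the invariants defined in Section~\ref{sec:sections} satisfy \(\alpha(X)>5/6\) and \(d(X)\le1\). Lemma~\ref{lem:galois} then gives \(\alpha(X)=1\), which Proposition~\ref{prop:lc} excludes. These results are proved below.
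\end{proof}

The inequality \(\lct(\fm)\ge1\) holds whenever \((X,S)\) is log canonical for some Cartier divisor \(S\) through the origin. Thus Theorem~\ref{main:threefold} applies to all isolated toric Gorenstein threefold singularities, and to the total spaces of all smoothings of cusp and simple elliptic singularities. Their multiplicities are unbounded.

\begin{maintheorem}[Homology fiber bundles]\label{main:bundle}
Let \(f\colon\mathcal{Y}\to\DD\) be a flat proper \(\ZZ\)-homology fiber bundle whose general fiber is a smooth threefold and whose central fiber \(Y_0\) is normal with isolated singularities. Then every singular point of \(Y_0\) is Gorenstein and canonical with \(\lct(\fm)\le5/6\). In particular, \(Y_0\) is smooth if each of its points has a log canonical hyperplane section.
\end{maintheorem}

\begin{proof}
The Milnor fibers are \(\ZZ\)-acyclic by \cite[Proposition~13]{FK}. Apply Lemma~\ref{lem:link}, Proposition~\ref{prop:canonical}, and Theorem~\ref{main:threefold}. The last assertion follows by inversion of adjunction.
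\end{proof}

Part of the argument is independent of the dimension. Let \(\mld(X)\) be the least log discrepancy of a divisor centered at the origin.

\begin{maintheorem}[Smoothing components; Propositions~\ref{prop:canonical} and~\ref{prop:floer} and Theorem~\ref{thm:component}]\label{main:component}
Let a normal isolated singularity \((X,0)\) of dimension \(n\ge3\) have a smoothing satisfying \eqref{star}, and let \(B\) be the corresponding smoothing component.
\begin{enumerate}
\item The singularity \(X\) is Gorenstein and canonical.
\item The tangent spaces of \(B\) have a unique limit at the origin, and \(\dim B=b^{n-1,1}(X)\).
\item If \(\mld(X)<n/2\), then the discriminant contains a divisor of \(B\).
\end{enumerate}
\end{maintheorem}

\subsection{The codimension of the discriminant}

Suppose that a singular threefold point has a smoothing satisfying \eqref{star}. If the discriminant had codimension at least two, the normalization of \(B\) would be smooth and the symplectic monodromy would be trivial. McLean's spectral sequence~\cite{McLean,FP} excludes this. On the other hand, the equisingular directions have codimension at least \(d(X)\), a count of spectral numbers of a hyperplane section. This estimate is modeled on Varchenko's bound for the \(\mu\)-constant stratum~\cite{Varchenko}. Hence \(d\le1\) at a general point of a divisor in the discriminant.

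If \(\lct(\fm)>5/6\), this leaves only a simple elliptic or cusp section with at most three vanishing cycles. We exclude these with the period theory of Looijenga~\cite{Looijenga}. For cusps we use a Weyl--Kac denominator, as in his invariant theory~\cite{LooijengaRoots}.

The relation between Du Bois invariants and smoothings of threefolds comes from Namikawa--Steenbrink~\cite{NS}. Floer-theoretic computations of discrepancies are due to McLean~\cite{McLeanReeb}, and Li--Zhou~\cite{LZ} applied them to compactifications of \(\CC^n\).

\subsection{The hypotheses and the remaining case}

The condition on \(K_{\cX}\) is necessary: the cone over the cubic scroll has a Milnor fiber homotopy equivalent to \(S^2\); see Fr\"uhbis-Kr\"uger--Zach~\cite{FZ} for such examples. Theorem~\ref{main:threefold} also does not extend to all dimensions. A general linear function on the cone over \(\operatorname{Gr}(2,5)\) defines a smoothing satisfying \eqref{star} with \(n=6\).

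We do not settle the threefold problem completely. Canonical singularities with \(\lct(\fm)\le5/6\) remain open. For these we prove only that, if an example satisfying \eqref{star} exists, then one exists with \(d(X)\le1\).

\subsection*{Organization of the paper}

Sections~\ref{sec:central}--\ref{sec:floer} prove Theorem~\ref{main:component}. Section~\ref{sec:sections} bounds the equisingular directions, and Section~\ref{sec:periods} treats simple elliptic and cusp sections.

\section{The singularity of the central fiber}\label{sec:central}

We use small Stein representatives, and put \(X^\circ=X\setminus\{0\}\) and \(\cX^\circ=\cX\setminus\{0\}\). Let \(L\) be the link of \(\cX\), and assume \(n\ge2\). When \(K_{\cX}\) is Cartier, we fix a generator \(\Omega\) of \(\omega_{\cX/\DD}\), and use the same letter for its restrictions to the fibers.

\begin{lemma}\label{lem:link}
The map \(H^i(L,\ZZ)\to H^i(F,\ZZ)\) is bijective for \(i<n\) and injective for \(i=n\). Every homology disk smoothing satisfies \eqref{star}.
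\end{lemma}
\begin{proof}
The link is an open book with page \(F\), and \(F\) has the homotopy type of a complex of dimension at most \(n\). Hence
\[
H^i(L,F)\cong H^{i-1}(F,\partial F)\cong H_{2n-i+1}(F)=0\qquad(i\le n).
\]
This gives the first assertion. Since \(X\) is normal, \(\cO_{\cX,0}\) has depth at least three, and \(H^1(\cX^\circ,\cO)=0\). Thus \(\operatorname{Pic}(\cX^\circ)\) embeds in \(H^2(L,\ZZ)\), which is zero if \(F\) is acyclic.
\end{proof}

\begin{proposition}\label{prop:canonical}
If a smoothing of \(X\) satisfies \eqref{star}, then \(X\) is Gorenstein and canonical.
\end{proposition}
\begin{proof}
Let \(F_t\) be the part of the fiber over \(t\) in a closed Milnor ball. The boundaries \(\partial F_t\) form a smooth family for all small \(t\), including zero. For \(t\ne0\), the form \(\Omega\) is exact on \(F_t\). By continuity of periods it is exact on every \(\partial F_t\), and we choose primitives \(\eta_t\) there depending continuously on \(t\).

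For \(t\ne0\), a primitive on \(F_t\) differs from \(\eta_t\) along the boundary by a closed form. This closed form pairs to zero with the exact form \(\overline\Omega\). Stokes' theorem therefore gives
\[
\int_{F_t}\Omega\wedge\overline\Omega=\int_{\partial F_t}\eta_t\wedge\overline\Omega,
\]
which is bounded as \(t\to0\). By Fatou's lemma, \(\Omega\) is square integrable on \(X^\circ\), so it extends holomorphically to a resolution. Hence \(X\) is canonical with Cartier canonical class. Canonical singularities are rational, and in particular Cohen--Macaulay \cite[Theorem~5.22]{KM}.
\end{proof}

\section{Tangent spaces of the smoothing component}\label{sec:tangent}

In this section \(n\ge3\), and \(X\) is Gorenstein and canonical. Let \(\pi\colon\tX\to X\) be a log resolution which is an isomorphism over \(X^\circ\), with reduced exceptional divisor \(E\).

\subsection{Du Bois invariants}

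For \(q>0\), put
\[
b^{p,q}=\dim H^q(\tX,\Omega^p_{\tX}(\log E)(-E)).
\]
These numbers vanish for \(p+q>n\), and for \(p=0\) because \(X\) is rational; see Steenbrink~\cite{StDB}. The complex \(\Omega^\bullet_{\tX}(\log E)(-E)\) has hypercohomology \(H^*(\tX,E)=0\). In its spectral sequence, no nonzero differential enters or leaves the position \((1,n-1)\). Thus \(b^{1,n-1}=0\) as well.

Since \(X\) has depth at least three, Schlessinger's theorem~\cite{Schl} and contraction with \(\Omega\) give
\[
T^1_X=H^1(X^\circ,\Theta)\cong H^1(X^\circ,\Omega^{n-1}).
\]
Let \(I_X\subset T^1_X\) be the image of \(H^1(\tX,\Omega^{n-1}_{\tX}(\log E)(-E))\). It is an \(\cO_X\)-submodule, so it does not depend on \(\Omega\). We use Saito's theory of Hodge modules~\cite{Saito}, and put \(I\Omega^p=\gr^F_{-p}\DR(\IC_X)[p-n]\).

\begin{lemma}\label{lem:DB}
The space \(H^1(\tX,\Omega^{n-1}_{\tX}(\log E)(-E))\) maps isomorphically onto \(I_X\), and \(I_X\) is also the image of \(\cH^1(I\Omega^{n-1})\). Moreover,
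\[
\cH^q(I\Omega^{n-1})=0\quad(q\ge2),\qquad H^i_{\{0\}}(I\Omega^{n-1})=0\quad(i\le1).
\]
\end{lemma}
\begin{proof}
The kernel of the first map is a quotient of \(H^1_E(\Omega^{n-1}_{\tX}(\log E)(-E))\). This space is dual to \(H^{n-1}(\tX,\Omega^1_{\tX}(\log E))\), which vanishes for isolated rational singularities by Musta\c{t}\u{a}--Olano--Popa~\cite{MOP}.

The decomposition theorem gives
\[
R\pi_*\Omega^p_{\tX}\cong I\Omega^p\oplus\bigoplus_{q\ge n-p}\gr_F^pH^{p+q}(E)[-q].
\]
The quotient \(\Omega^p_{\tX}/\Omega^p_{\tX}(\log E)(-E)\) has cohomology groups \(\gr^p_FH^{p+q}(E)\). Consequently
\[
\dim\cH^q(I\Omega^p)\le b^{p,q}\qquad(q>0,\ p+q\ge n).
\]
The image of \(\cH^1(I\Omega^{n-1})\) in \(T^1_X\) equals that of \(H^1(\tX,\Omega^{n-1}_{\tX})\), so it contains \(I_X\). The inequality shows that it equals \(I_X\), and also gives the first vanishing. By self-duality of \(\IC_X\) and local duality, \(H^i_{\{0\}}(I\Omega^{n-1})\) is dual to \(\cH^{n-i}(I\Omega^1)\). For \(i\le1\), this is zero because \(b^{1,q}=0\) for \(q\ge n-1\).
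\end{proof}

\begin{proposition}\label{prop:image}
For a smoothing satisfying \eqref{star}, the image of the restriction map
\(H^1(\cX^\circ,\Theta_{\cX/\DD})\to T^1_X\) is \(I_X\).
\end{proposition}
\begin{proof}
Up to a shift, the stalk of \(\IC_{\cX}\) at the origin consists of the groups \(H^i(L,\QQ)\) with \(i\le n\). By Lemma~\ref{lem:link} and \(b_n(F)=0\), it maps isomorphically to \(H^*(F,\QQ)\). Thus \(\varphi_t\IC_{\cX}=0\), and \(\psi_t\IC_{\cX}\) is pure. A summand of \(\psi_t\IC_{\cX}\) supported at the origin would contribute to \(H^n(F,\QQ)\). Hence \(\psi_t\IC_{\cX}=\IC_X\).

Embed \(\cX\) in \(\CC^N\times\DD\), and let \((\mathcal{M},F)\) be the filtered \(\mathcal{D}\)-module of \(\IC_{\cX}\). Since the vanishing cycles are zero, its \(V\)-filtration along \(t=0\) is the \(t\)-adic filtration. By the compatibility of \(F\) and \(V\), the function \(t\) is a nonzerodivisor on \(\gr^F\mathcal{M}\), and the quotient by \(t\) is the graded module of \(\IC_X\). The appropriate graded piece of the de Rham complex of \(\mathcal{M}\) relative to \(\DD\) is therefore a bounded complex \(\mathcal{A}\) of coherent sheaves with
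\[
\mathcal{A}|_{\cX^\circ}\cong\Omega^{n-1}_{\cX^\circ/\DD},\qquad
\operatorname{Cone}(t\colon\mathcal{A}\to\mathcal{A})\cong I\Omega^{n-1}.
\]

Lemma~\ref{lem:DB} and Nakayama's lemma give \(\cH^2(\mathcal{A})=0\). Hence \(\cH^1(\mathcal{A})\to\cH^1(I\Omega^{n-1})\) is surjective. The same lemma shows that \(t\) is injective on \(H^i_{\{0\}}(\mathcal{A})\) for \(i\le2\). Every element of these modules is killed by a power of \(t\), so they vanish. Thus \(\cH^1(\mathcal{A})=H^1(\cX^\circ,\Omega^{n-1}_{\cX/\DD})\), and the image of this space in \(T^1_X\) is \(I_X\).
\end{proof}

\subsection{The smoothing component}

Embed the miniversal base \(\Def(X)\) in its Zariski tangent space \(T^1_X\). Let \(B\) be the component containing the given smoothing, and let \(\Sigma\subset B\) be the discriminant, that is, the locus of singular fibers. By openness of versality, \(\Def(X)\) is smooth along \(B\setminus\Sigma\). All Milnor fibers over \(B\setminus\Sigma\) are diffeomorphic.

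\begin{theorem}\label{thm:component}
Suppose that the smoothing satisfies \eqref{star}. Then \(T_bB\) tends to \(I_X\) as \(b\in B\setminus\Sigma\) tends to the origin. In particular, \(\dim B=b^{n-1,1}\). If \(\Sigma\) has codimension at least two, then the normalization \(\widetilde B\) is smooth.
\end{theorem}
\begin{proof}
By curve selection, every limit of tangent spaces is attained along an arc \(b\colon\DD\to B\) not contained in \(\Sigma\). This arc defines a smoothing \(\cX\) satisfying \eqref{star}. The first-order deformations of the arc form a saturated submodule
\[
\mathcal{T}=\operatorname{Hom}(b^*\Omega^1_{\Def(X)},\CC\{t\})\subset T^1_X\otimes\CC\{t\},
\]
and the limit of the tangent spaces is \(\mathcal{T}/t\mathcal{T}\). By versality, \(\mathcal{T}\) maps onto the module of first-order deformations of \(\cX\to\DD\). Since \(\cX\) has depth at least three, that module is \(H^1(\cX^\circ,\Theta_{\cX/\DD})\). Proposition~\ref{prop:image} gives \(\mathcal{T}/t\mathcal{T}=I_X\).

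Every line in the tangent cone of \(B\) is tangent to such an arc, and therefore lies in \(I_X\). A linear projection \(T^1_X\to I_X\) thus induces a finite surjection \(\widetilde B\to I_X\), unramified outside the preimage of \(\Sigma\). If \(\Sigma\) has codimension at least two, purity of the branch locus shows that this map is \'etale.
\end{proof}

\section{Floer cohomology and the discriminant}\label{sec:floer}

We recall the spectral sequence of McLean~\cite[Theorem~1.2]{McLean}, using the construction of Fern\'andez de Bobadilla--Pe\l{}ka~\cite[Sections~5--7]{FP}. The construction takes place on a log resolution, and allows the ambient space to be singular at the origin.

Let \(\cX\) be a smoothing with \(K_{\cX}\) Cartier, and let \(\phi\) be its symplectic monodromy, graded by \(\Omega\). Let \(Z\to\cX\) be a log resolution of \((\cX,X)\) which is an isomorphism over \(\cX^\circ\). Write \(\operatorname{div}(t)=\tX+\sum m_iE_i\), let \(a_i\) be the log discrepancy of \(E_i\) over \(\cX\), and choose a relatively ample divisor \(-\sum w_iE_i\). Fix \(k>0\), and suppose that the multiplicities of any two intersecting components of \(\operatorname{div}(t)\) have sum greater than \(k\). This can be arranged by blowing up intersections. Put \(\nu_i=k(a_i-m_i)/m_i\). There is a cohomological spectral sequence
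\begin{equation}\label{eq:ss}
E_1^{p,q}=\bigoplus_{\substack{m_i\mid k\\ p=-kw_i/m_i}}H_{n-2\nu_i-p-q}(\widetilde E_i^\circ,\ZZ/2)\ \Longrightarrow\ HF^{p+q}(\phi^k,+),
\end{equation}
where \(\widetilde E_i^\circ\) is the usual \(m_i\)-fold cover of the open stratum of \(E_i\). Our grading differs from that of~\cite{McLean} by \(2k\). With this grading, \(HF^j(\mathrm{id},+)=H^{j+n}(F,\ZZ/2)\).

\begin{proposition}\label{prop:floer}
Suppose that \(n\ge3\), that \eqref{star} holds, and that \(\Sigma\) has codimension at least two in \(B\). Then \(\mld(X)\ge n/2\).
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:component}, we may take \(\widetilde B\) to be a ball. The complement of the preimage of \(\Sigma\) is then simply connected. Over this complement, the Milnor fibers form a family of Liouville domains, graded by a generator of the relative canonical sheaf. Their contact boundaries form a family over the whole ball. The loop defining \(\phi\) is null-homotopic in the complement, so the graded monodromy is isotopic to the identity. Isotopy invariance gives
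\begin{equation}\label{eq:HF}
HF^j(\phi^k,+)=H^{j+n}(F,\ZZ/2)=0\qquad(j>0).
\end{equation}

On a log resolution of \((\cX,X)\), a component of some intersection \(\tX\cap E_0\) computes \(\mld(X)\). Adjunction gives \(\mld(X)=a_0-m_0\). Choose \(k>m_0\). Consider the monomial valuation along this component with weight one on \(E_0\) and weight \(k-m_0\) on \(\tX\). It has multiplicity \(k\) and log discrepancy \(k+\mld(X)\). We use a resolution on which it appears. Then \(\nu=\min\{\nu_i:m_i\mid k\}\) is at most \(\mld(X)\).

The largest total degree in \eqref{eq:ss} is \(n-2\nu\). Only divisors with \(\nu_i=\nu\) contribute to this degree or to the preceding one. Among them, choose one with \(p\) minimal. A nonzero class in its \(H_0\) survives: an outgoing differential would increase the total degree, and an incoming one would start at a smaller value of \(p\). Hence \(HF^{n-2\nu}(\phi^k,+)\ne0\), and \eqref{eq:HF} gives \(\nu\ge n/2\).
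\end{proof}

\begin{corollary}\label{cor:divisor}
Let a singular threefold point \(X\) have a smoothing satisfying \eqref{star}. Then \(X\) is not a hypersurface, and \(\Sigma\) contains a divisor of \(B\).
\end{corollary}
\begin{proof}
An isolated hypersurface singularity has positive Milnor number. Terminal Gorenstein threefold singularities are hypersurfaces by Reid's theorem \cite[Corollary~5.38]{KM}. Thus \(\mld(X)=1\), and Proposition~\ref{prop:floer} applies.
\end{proof}

\section{Hyperplane sections and equisingular deformations}\label{sec:sections}

Let \(X\) be an isolated canonical Gorenstein threefold singularity which is not a hypersurface. Choose \(\tX\) so that \(\fm\cO_{\tX}\) is invertible, and then choose a general linear function \(s\in\fm\). Put \(S=\{s=0\}\) and \(\sigma=\Omega/ds\). Let \(\tS\) be the strict transform of \(S\), and put \(D=E+\tS\) and \(N=\operatorname{div}_{\tX}(s)\). The surface \(S\) is normal and is not a rational double point. By Reid's theorem \cite[Lemma~5.30]{KM},
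\[
H^0(\tS,\omega_{\tS})=\fm\sigma,\qquad p_g(S)=1.
\]
Let \(M\) be the Milnor fiber of \(s\) on \(X\). For \(0<\theta<1\), let \(H^k(M)_\theta\) be the generalized eigenspace of the monodromy for \(\exp(-2\pi i\theta)\). Define
\[
\alpha(X)=\lct(X,S)=\min\{1,\lct(\fm)\},\qquad
d(X)=\sum_{0<\theta<\alpha(X)}\dim\gr^1_FH^2(M)_\theta .
\]

\subsection{The equisingular directions}

Write \(\alpha=\alpha(X)\), and put
\[
\cG^p_\theta=\Omega^p_{\tX}(\log D)(-\lceil\theta N\rceil)\qquad(0<\theta\le1).
\]
The subscript \(\theta+\) means \(\theta+\epsilon\) for small \(\epsilon>0\). The definition of \(\alpha\) says that \(\Omega\) is a section of \(\cG^3_\alpha\). If \(\alpha<1\), it is not a section of \(\cG^3_{\alpha+}\).

We use two standard facts. The first is
\begin{equation}\label{eq:vanishing}
H^q(\tX,\cG^p_\theta)=0\qquad(p+q>3).
\end{equation}
This is the relative form of the logarithmic Akizuki--Nakano theorem for \(\QQ\)-divisors~\cite{AMPW}. We apply it to the sum of \(-(\theta-\epsilon)N\) and a small relatively ample exceptional divisor. This sum has round-down \(-\lceil\theta N\rceil\), and its fractional part has support \(D\).

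For the second, let \(0<\theta<1\). The operator \((ds/s)\wedge\) makes \(\cG^\bullet_\theta/\cG^\bullet_{\theta+}\) an exact complex, so there are exact sequences
\begin{equation}\label{eq:relative}
0\to\mathcal{K}^{p-1}_\theta\to\cG^p_\theta/\cG^p_{\theta+}\to\mathcal{K}^p_\theta\to0,
\end{equation}
where \(\mathcal{K}^p_\theta\) is the corresponding graded sheaf of relative logarithmic forms. Steenbrink's description of the limit mixed Hodge structure~\cite{St77,St83} gives
\begin{equation}\label{eq:steenbrink}
H^q(\tX,\mathcal{K}^p_\theta)=\gr^p_FH^{p+q}(M)_\theta .
\end{equation}
Since \(M\) is connected and \(b_1(M)=0\) by Greuel--Steenbrink~\cite{GS}, these groups vanish unless \(p+q=2\).

In particular, \(\gr^2_FH^2(M)_\theta=H^0(\cG^3_\theta)/H^0(\cG^3_{\theta+})\) by \eqref{eq:vanishing}. All these sections are multiples of \(\Omega\), so
\begin{equation}\label{eq:top}
\gr^2_FH^2(M)_\theta=0\quad(\theta<\alpha),\qquad \gr^2_FH^2(M)_\alpha\ne0\quad\text{if }\alpha<1.
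\end{equation}

\begin{proposition}\label{prop:codim}
The image of \(H^1(\tX,\Theta_{\tX}(-\log D))\to T^1_X\) is a subspace of \(I_X\) of codimension at least \(d(X)\).
\end{proposition}
\begin{proof}
Contraction with \(\Omega\) maps \(\Theta_{\tX}(-\log D)\) into \(\cG^2_\alpha\subset\cG^2_{0+}\). There is an exact sequence
\[
0\to\cG^2_{0+}\to\Omega^2_{\tX}(\log E)(-E)\to\omega_{\tS}\to0.
\]
Since \(H^1(\omega_{\tS})=0\), Lemma~\ref{lem:DB} identifies \(I_X\) with the cokernel of the connecting map \(\fm\sigma\to H^1(\cG^2_{0+})\).

We claim that the image of this connecting map lies in the image of \(H^1(\cG^2_\alpha)\). Let \(g\in\fm\). As \(s\) is general, \(g\) is divisible on \(\tX\) by a local equation of \(N-\tS\). Since \(s\) is locally a monomial along \(D\), there are local sections \(v\) of \(\Theta_{\tX}(-\log E)\) with \(v(s)=g\). The contractions of \(\Omega\) with these vector fields are local lifts of \(g\sigma\). The difference of two such vector fields annihilates \(s\), so it belongs to \(\Theta_{\tX}(-\log D)\). This proves the claim.

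The required codimension is therefore at least the dimension of the cokernel of \(H^1(\cG^2_\alpha)\to H^1(\cG^2_{0+})\). By \eqref{eq:vanishing}, this cokernel is \(H^1(\cG^2_{0+}/\cG^2_\alpha)\). For \(0<\theta<\alpha\), equations \eqref{eq:relative}--\eqref{eq:top} show that \(\cG^2_\theta/\cG^2_{\theta+}\) has cohomology only in degree one, where it is \(\gr^1_FH^2(M)_\theta\). Summing over \(\theta\) gives \(d(X)\).
\end{proof}

\begin{proposition}\label{prop:reduction}
Let a singular threefold point \(X\) have a smoothing satisfying \eqref{star}. Then there is a singular threefold point \(X'\) which has a smoothing satisfying \eqref{star}, with
\[
\alpha(X')\ge\alpha(X),\qquad d(X')\le1.
\]
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:divisor}, the discriminant contains a prime divisor \(\Sigma_1\) of \(B\). Near a general point \(b\in\Sigma_1\), the singular points of the fibers form disjoint sections over \(\Sigma_1\). Choose one of these sections, with value \(x\) at \(b\), and put \(X'=(X_b,x)\). This singularity is Gorenstein. If \(b\) is close to the origin, lower semicontinuity of log canonical thresholds, applied to \(s-s(x)\), gives \(\alpha(X')\ge\alpha(X)\).

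By openness of versality, the map \((\Def(X),b)\to\Def(X')\) is smooth. A branch of \(B\) containing \((\Sigma_1,b)\) is thus the preimage of a smoothing component \(B'\) of \(X'\). Its Milnor fiber \(F'\) lies in \(F\). Morse theory for the distance from \(x\) shows that \(F\) is obtained from \(F'\) by attaching cells of dimension at most three. Hence \(H_3(F')\to H_3(F)\) is injective, and the smoothings in \(B'\) satisfy \eqref{star}. Theorem~\ref{thm:component} gives \(\dim B'=\dim I_{X'}\).

The germ \((\Sigma_1,b)\) is a divisor contained in the preimage of the discriminant of \(B'\). It is therefore the preimage of a divisor of \(B'\). Consequently, the Kodaira--Spencer map \(T_b\Sigma_1\to T^1_{X'}\) has rank \(\dim I_{X'}-1\).

Resolve the family over \(\Sigma_1\), together with the ideal of the chosen section. By generic smoothness, this is a simultaneous log resolution near \(b\). The strict transforms of the translates of a general hyperplane through the section complete it to a relative normal crossing divisor. The Kodaira--Spencer map thus factors through \(H^1(\widetilde{X}',\Theta(-\log D))\). Proposition~\ref{prop:codim} gives \(d(X')\le1\).
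\end{proof}

\subsection{Conjugate eigenvalues}

\begin{lemma}\label{lem:galois}
If \(5/6<\alpha(X)<1\), then \(d(X)\ge2\). If \(\alpha(X)=1\), then \(d(X)=\sum_{0<\theta<1}\dim H^2(M)_\theta\).
\end{lemma}
\begin{proof}
By Steenbrink~\cite{St83},
\[
\dim\gr^2_FH^2(M)=p_g(S)=1,\qquad
\dim\gr^0_FH^2(M)_\theta=\dim\gr^2_FH^2(M)_{1-\theta}.
\]
Together with \eqref{eq:top}, this shows that \(H^2(M)_\theta\) is concentrated in \(\gr^1_F\) unless \(\theta=\alpha\) or \(\theta=1-\alpha\). The second assertion follows.

If \(5/6<\alpha<1\), the denominator \(h\) of \(\alpha\) is at least seven. The monodromy is defined over \(\QQ\), so every primitive \(h\)-th root of unity is an eigenvalue. If there are at least six such roots, then there are two conjugate pairs other than the pair indexed by \(\alpha\) and \(1-\alpha\). Each contributes an index \(\theta<1/2\) to \(d(X)\). Otherwise \(h\) is \(8\), \(10\), or \(12\). The respective pairs \((3/8,5/8)\), \((3/10,7/10)\), and \((5/12,7/12)\) then contribute two indices.
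\end{proof}

\section{Simple elliptic and cusp sections}\label{sec:periods}

\begin{proposition}\label{prop:lc}
A singular threefold point with \(\alpha(X)=1\) and \(d(X)\le1\) has no smoothing satisfying \eqref{star}.
\end{proposition}
\begin{proof}
Suppose that such a smoothing exists. By adjunction, \(S\) is log canonical. It is Gorenstein and is not a rational double point, so it is simple elliptic or a cusp. Lemmas~\ref{lem:elliptic} and~\ref{lem:cusp}, proved below, exclude both possibilities.
\end{proof}

For the rest of the section, we assume that such a smoothing is given.

\subsection{The vanishing cycles}

The map \((s,t)\colon\cX\to U\), where \(U\subset\CC^2\) is a small bidisc, is a deformation of \(S\). Let \(\Gamma\subset U\) be its discriminant curve, and let \(\ell_t\) be the disc on which the second coordinate equals \(t\). The disc \(\ell_0\) meets \(\Gamma\) only at the origin. Since \(s\) is general, \(\ell_t\) meets \(\Gamma\) transversely in \(m\) points for small \(t\ne0\), and each of the corresponding fibers has one node.

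We take homology modulo torsion. Let \(\delta_1,\ldots,\delta_m\in H_2(M,\ZZ)\) be the vanishing cycles, and let \(V\) be their rational span. They have square \(-2\). They are linearly independent, because \(H_3(F,\QQ)=0\). The meridians in \(\ell_t\) generate \(\pi_1(U\setminus\Gamma)\), so the reflections in the \(\delta_i\) generate the monodromy group. The monodromy \(T\) of \(\ell_0\) is the product of these reflections.

\begin{lemma}\label{lem:three}
One has \(m\le3\), and \(V\) contains the radical of \(H_2(M,\QQ)\).
\end{lemma}
\begin{proof}
The dual of \(V\) is the cokernel of \(H^2(F,\QQ)\to H^2(M,\QQ)\). This map factors through the cohomology of the link \(\partial F\) of \(X\). Since \(H^3(F,\partial F;\QQ)=0\), the map \(H^2(F,\QQ)\to H^2(\partial F,\QQ)\) is surjective. Hence the dual of \(V\) is \(\varphi_s\IC_X\).

The nonunipotent part of \(\varphi_s\IC_X\) has dimension \(d(X)\le1\), by Lemma~\ref{lem:galois}. On the unipotent part, the spaces \(\gr^p_F\) and \(\gr^{3-p}_F\) have equal dimensions, because the weight filtration is the monodromy filtration centered at three~\cite{Saito}. Here \(\gr^3_F=0\) and \(\dim\gr^2_F\le p_g(S)=1\). Thus \(m\le3\).

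A class in \(H^2(M,\QQ)\) which vanishes on \(V\) extends to \(F\), and then to \(L\) by Lemma~\ref{lem:link}. By semipurity~\cite{St83}, the weights of \(H^2(L)\) are at most two, while the weights of \(H^2(\partial M)\) are at least three. The class therefore vanishes on \(\partial M\). The radical is the image of \(H_2(\partial M,\QQ)\), so it lies in \(V\).
\end{proof}

\subsection{Anticanonical pairs}

The singularity \(S\) is the only singular point of a compact surface \(\overline S\) with a connected reduced anticanonical curve \(C\) disjoint from the origin. Every deformation of \(S\) is induced by a deformation of \((\overline S,C)\) which is locally trivial near \(C\).

In the simple elliptic case, \(\overline S\) is the projective cone, and \(C\) is an ample elliptic curve; see Pinkham~\cite{Pinkham}. In the cusp case, \(\overline S\) is an Inoue surface with one of its two cycles contracted; see Looijenga~\cite[Chapter~III]{Looijenga}. Then \(C\) is the other cycle, it is negative definite, and \(\overline S\) contains no curves besides the components of \(C\). In both cases the smooth fibers \((Y,C)\) are rational surfaces.

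From now on, \(\sigma\) denotes a relative two-form on this family with simple poles along \(C\) and no zeros. If \(c\in H_2(M,\ZZ)\) and \(\int_c\sigma=0\), then the line bundle \(\mathcal{L}\) on \(Y\) with class \(c\) is trivial on \(C\) \cite[I.5]{Looijenga}.

\begin{lemma}\label{lem:effective}
If \(c^2=-2\) and \(\int_c\sigma=0\) on a smooth fiber \(Y\), then \(c\) or \(-c\) is effective.
\end{lemma}
\begin{proof}
Suppose that \(H^0(\mathcal{L}^{-1})=0\). Serre duality gives \(H^2(\mathcal{L}(-C))=0\). Thus \(H^2(\mathcal{L})=0\), and \(H^1(\mathcal{L})\) maps onto \(H^1(\cO_C)=\CC\). Since \(\chi(\mathcal{L})=0\), we obtain \(H^0(\mathcal{L})\ne0\).
\end{proof}

\begin{lemma}\label{lem:elliptic}
The surface \(S\) is not simple elliptic.
\end{lemma}
\begin{proof}
Otherwise the radical has rank two. By Lemma~\ref{lem:three}, \(m=3\), and \(V\) has rank one modulo the radical. After changing signs, \(a=\delta_2-\delta_1\) and \(b=\delta_3-\delta_1\) form a rational basis of the radical. The periods of \(2a\) and \(2b\) span a lattice \(\Pi_p\subset\CC\) commensurable with the period lattice of \(C\). It varies holomorphically with \(p\) over all of \(U\).

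Put \(c=\delta_1+a+b\). Each reflection sends \(c\) to \(-c\) modulo \(2\ZZ a+2\ZZ b\). The Weierstrass function therefore defines a single-valued meromorphic function
\[
g(p)=\wp\left(\textstyle\int_c\sigma;\Pi_p\right)
\]
on \(U\setminus\Gamma\). Every class in \(c+2\ZZ a+2\ZZ b\) has square \(-2\) and has degree zero on the ample curve \(C\). By Lemma~\ref{lem:effective}, \(g\) has no pole.

Along the branches of \(\Gamma\) on which \(\delta_1,\delta_2,\delta_3\) vanish, \(g\) extends continuously. Its respective values are those of \(\wp\) at the periods of \(a+b\), \(b\), and \(a\), which are the three nonzero half-periods of \(\Pi_p\). Hence \(g\) is holomorphic on \(U\setminus\{0\}\), and so on \(U\). But its limits at the origin along these branches are distinct, a contradiction.
\end{proof}

\subsection{Cusp sections}

Suppose now that \(S\) is a cusp. The following lemma replaces the ampleness of \(C\).

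\begin{lemma}\label{lem:hidden}
Let \((\DD,0)\to(U,0)\) be an arc meeting \(\Gamma\) only at the origin. Let \(c\in H_2(M,\ZZ)\) have square \(-2\) and be invariant under the monodromy of this arc. Then \(\int_c\sigma\) is not identically zero on the arc.
\end{lemma}
\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:effective}, we may assume that \(c\) is effective on uncountably many fibers of the compactified family \(\mathcal{Y}\to\DD\). The pair \((\mathcal{Y},\overline S)\) is log canonical by inversion of adjunction. Thus the only singular point \(0\) of \(\mathcal{Y}\) is log terminal, and hence rational. Every fiber has \(H^2(\cO)=0\), so \(H^2(\widetilde{\mathcal{Y}},\cO)=0\) for a resolution \(\widetilde{\mathcal{Y}}\).

Regard \(c\) as an invariant class in \(H^2(M,\partial M;\QQ)\). It extends to the mapping torus relative to its boundary, and then by zero to \(\mathcal{Y}\setminus\{0\}\). By semipurity, it extends further to \(H^2(\widetilde{\mathcal{Y}},\QQ)\). A positive multiple is therefore the class of a line bundle on \(\widetilde{\mathcal{Y}}\), whose direct image on \(\DD\) has positive rank.

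We obtain an effective divisor \(\mathcal{Z}\) on \(\mathcal{Y}\), not containing \(\overline S\), whose class on a general fiber is a positive multiple of \(c\). By properness it meets the Cartier divisor \(\overline S\), and it does so in a curve. This curve is a nonzero effective divisor supported on \(C\), and its intersection number with every component of \(C\) is zero. This contradicts negative definiteness.
\end{proof}

\begin{lemma}\label{lem:cusp}
The surface \(S\) is not a cusp.
\end{lemma}
\begin{proof}
\emph{The period point.} The radical of \(H_2(M,\ZZ)\) has rank one, and the quotient \(\Lambda\) is a lattice with exactly one positive direction~\cite{St83}. Let \(\tau\) generate the radical. Its period is nonzero, and we normalize \(\int_\tau\sigma=1\). Choose a splitting \(H_2(M,\ZZ)=\ZZ\tau\oplus\Lambda\). The periods define a multivalued map \(z\colon U\setminus\Gamma\to\Lambda_{\CC}\) by \(z\cdot c=\int_c\sigma\).

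Let \(Q\subset\Lambda\) be generated by the images of the \(\delta_i\), and let \(W\) be the group generated by the reflections in these images. The monodromy of \(z\) lies in the group \(W\ltimes Q\) of affine transformations. Lemma~\ref{lem:three} gives \(\operatorname{rank}Q=m-1\le2\).

Put \(y=\operatorname{Im}z\). The form \(\operatorname{Im}\sigma\) is exact on the boundary of the Milnor fiber \(M_p\), with primitives depending continuously on \(p\in U\). Stokes' theorem gives
\begin{equation}\label{eq:volume}
\tfrac12\int_{M_p}\sigma\wedge\overline\sigma
=\int_{M_p}\operatorname{Im}\sigma\wedge\operatorname{Im}\sigma=y^2+O(1).
\end{equation}
Since \(\sigma\) is not square integrable on \(S\), Fatou's lemma gives \(y^2\to\infty\) as \(p\to0\). After shrinking \(U\), the vector \(y\) stays in one component \(\mathcal{C}\) of the positive cone. The same holds for its limits along \(\Gamma\setminus\{0\}\).

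\emph{The monodromy of \(\ell_0\).} The linear part \(w\) of \(T\) has finite order. Indeed, if \(W\) is infinite, then it is infinite dihedral and \(m=3\), so \(w\) is a reflection. Let \(k\) be the order of \(w\). Then \(T^k\) is the translation by \(k\lambda\) for some \(\lambda\in Q_{\QQ}\). Write \(e(x)=\exp(2\pi ix)\). For \(u\in\Lambda\cap\mathcal{C}\), the function \(e(u\cdot z)\) is a bounded, nowhere vanishing, single-valued function of \(s^{1/k}\) on the punctured disc. Such vectors \(u\) span \(\Lambda_\QQ\), so
\begin{equation}\label{eq:asymptotic}
y=-\frac{\log|s|}{2\pi}\lambda+O(1)\quad\text{on }\ell_0.
\end{equation}

On \(\tS\), there are two intersecting exceptional curves along which \(\sigma\) has simple poles. At their intersection, choose coordinates on \(\tX\) with \(s=x_0x_1^{N_1}x_2^{N_2}\). There \(\sigma\) is a unit times \(dx_1\wedge dx_2/(x_1x_2)\). Hence the integral in \eqref{eq:volume} is at least a positive multiple of \((\log|s|)^2\) on \(\ell_0\). It follows that \(\lambda^2>0\) and \(\lambda\in\mathcal{C}\).

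Thus \(Q\) is hyperbolic of rank two, \(m=3\), and \(W\) is infinite dihedral. Let \(\beta_1,\beta_2\) be the roots bounding a chamber of \(W\) in \(\mathcal{C}\), with signs chosen so that they are positive on the chamber. Every \(\delta_i\) is conjugate under \(W\) to one of them modulo \(\tau\). Hence
\[
Q=\ZZ\beta_1\oplus\ZZ\beta_2,\qquad \beta_1^2=\beta_2^2=-2,\qquad l=\beta_1\cdot\beta_2\ge3.
\]
We choose the chamber so that \(w\) is the reflection in \(\beta_2\). Write \(T(z)=w(z)+x\beta_1+x'\beta_2\), with \(x,x'\in\ZZ\). Then \(\lambda=x(\beta_1+\frac l2\beta_2)\), and \(x\ge1\) because \(\lambda\in\mathcal{C}\). The Weyl vector \(\rho=(\beta_1+\beta_2)/(l-2)\) satisfies \(\rho\cdot\beta_i=1\). Consequently
\begin{equation}\label{eq:weyl}
2\rho\cdot\lambda=x(l+2)\ge5.
\end{equation}

\emph{Counting zeros.} Let \(\Phi^+\) be the set of positive roots in \(W\beta_1\cup W\beta_2\), and put
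\[
P(z)=\Bigl(e(\rho\cdot z)\prod_{\gamma\in\Phi^+}\bigl(1-e(\gamma\cdot z)\bigr)\Bigr)^{2(l-2)}.
\]
The orthogonal projection \(y_Q\) of \(y\) to \(Q_{\mathbb{R}}\) lies in \(\mathcal{C}\), so the numbers \(\gamma\cdot y\) grow exponentially along \(\Phi^+\). The product therefore converges locally uniformly. The expression in parentheses changes sign under each simple reflection, and \(P\) is invariant under translations by \(Q\). Hence \(P\) is a single-valued holomorphic function on \(U\setminus\Gamma\). It is locally bounded along \(\Gamma\setminus\{0\}\), so it extends to \(U\).

On \(\ell_0\), the product over \(\Phi^+\) is bounded by \eqref{eq:asymptotic}, since \(\lambda\) lies in the closed chamber. By \eqref{eq:weyl}, the function \(P|_{\ell_0}\) vanishes to order at least \(5(l-2)\) at the origin.

At each of the three points \(s_i\) of \(\ell_t\cap\Gamma\), the period of the vanishing cycle is a unit times \((s-s_i)^{1/2}\). No other factor of the product vanishes there, because \(y_Q\ne0\) is orthogonal to at most one positive root. Thus \(P|_{\ell_t}\) has order exactly \(l-2\) at each of these points. Since \(5(l-2)>3(l-2)\), the zero set of \(P\) has a branch through the origin which is not contained in \(\Gamma\).

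Along this branch, a class \(c=\gamma+j\tau\), with \(\gamma\in\Phi^+\) and \(j\in\ZZ\), has identically zero period. As \(\gamma\cdot y_Q=0\), this class is unique up to sign. It is therefore invariant on a double cover of the normalized branch. Since \(c^2=-2\), this contradicts Lemma~\ref{lem:hidden}.
\end{proof}

\end{document}
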